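\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathfrak{C}}

\title{Eigenvalue Absorption in Many-Particle Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gridnev showed that a repulsion stronger than $3/(4r^2)$ between the decay products keeps a many-particle bound state localized while its energy rises to the threshold. We give short proofs of both of his theorems, one for Borromean systems and one for decay into two clusters. Each proof inserts two explicit weights into Agmon's energy identity and applies Hardy's inequality. Green's functions, positivity of wave functions and partitions of unity are not used. We obtain uniform moment bounds, and in the two-cluster case the assumptions on the ground state of the clusters can be dropped. The result is applied to three Coulomb charges.
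\end{abstract}

\section{Introduction}

Let $H(Z)$ be an $N$-particle Hamiltonian with a level that reaches the continuum as the parameter $Z$ tends to $Z_{cr}$. The level is \emph{absorbed} if the threshold is an eigenvalue of $H(Z_{cr})$. For two particles a tail $C/r^2$ with $C>3/4$ forces absorption \cite{GG}, and for the two-electron ion absorption was established in \cite{HOS}. Gridnev \cite[Theorems 3 and 4]{G06} extended the two-particle criterion to $N$ particles in two situations: when no subsystem is bound, and when the lowest threshold belongs to one pair of clusters. His proofs combine pointwise bounds on Green's functions, positivity of resolvents, localization by a partition of unity and a theory of spreading sequences. He later treated Coulomb tails with arbitrary statistics by the same method \cite{G12}. Our purpose is to derive both theorems of \cite{G06} from one integration by parts.

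Energy methods have been applied to threshold problems before. Frank, Lieb and Seiringer \cite{FLS} and Bellazzini, Frank, Lieb and Seiringer \cite{BFLS} used them for atoms. Closest to this paper are two developments of Agmon's method \cite{Agmon}. Barth, Bitter and Vugalter \cite{BBV} combined it with Hardy's inequality to study virtual levels of short-range systems. Hundertmark, Jex and Lange let a repulsive tail replace the spectral gap and deduced existence from uniform decay, for atoms \cite{HJL1,HJL2} and for the one-body problem with critical tails \cite{HJL3}. We take this strategy from them. A spectral theory of two-cluster thresholds is developed in \cite{SW}.

In their many-body parts, the energy methods just cited divide the configuration space into regions and estimate the resulting localization errors. We avoid that step by our choice of weights. The first weight is a function of the distance between two groups of particles, and it vanishes unless the groups are far apart. It controls the wave function in the region where the repulsion fails. The second weight grows slightly faster than linearly, and Hardy's inequality together with the repulsion pays for its gradient. The outcome is a uniform bound on a moment of the wave function, which says directly that the size of the system stays finite.

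Section~\ref{s2} contains the energy identity and reduces absorption to a moment bound. Section~\ref{s3} introduces the cluster distances. The two theorems are proved in Sections~\ref{s4} and \ref{s5}, and Section~\ref{s6} treats three charges. The Appendix recovers the supplement to the Borromean theorem given in \cite{G06}.

\section{Moment Bounds and Absorption}\label{s2}

We consider $N\ge2$ particles with masses $m_i$ and positions $x_i\in\R^3$. The space $X=\{x:\sum m_ix_i=0\}$ carries the norm $|x|^2=\sum 2m_i|x_i|^2$, and gradients refer to this norm. The kinetic energy is then $H_0=-\Delta$, and
\[
H(Z)=H_0+V(Z),\qquad V(Z)=\sum_{i<k}V_{ik}(Z;x_i-x_k).
\]
The parameter runs through a set $\ZZ$ consisting of a sequence $Z_n$ and its limit $Z_{cr}$. We write $E_{thr}(Z)=\inf\sigma_{ess}(H(Z))$ and keep the requirements R1--R4 of \cite{G06}.
\begin{itemize}
\item[R1] $|V_{ik}(Z;y)|\le F(y)$ for all $Z\in\ZZ$. Here $F$ is square integrable on some ball, bounded outside it, and tends to zero at infinity.
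\item[R2] $V(Z_n)f\to V(Z_{cr})f$ in $L^2$ for every $f\in C_0^\infty(X)$.
\item[R3] $H(Z_n)$ has a normalized eigenfunction $\psi_n$ with eigenvalue $E_n<E_{thr}(Z_n)$.
\item[R4] Both $E_n$ and $E_{thr}(Z_n)$ converge to $E_{thr}(Z_{cr})$.
\end{itemize}
The sequence $\psi_n$ \emph{does not spread} if $\sup_n\|\chi_{\{|x|>R\}}\psi_n\|\to0$ as $R\to\infty$, where $\chi$ denotes a characteristic function.

Let $a=1,\dots,2^{N-1}-1$ label the partitions of the particles into two non-empty clusters $\CC^a_1,\CC^a_2$. The operator $H_a$ is $H$ with the interactions between these clusters deleted. Put $\Phi=\sum_{i<k}F(x_i-x_k)$, and let $\HH^1,\HH^2$ be the Sobolev spaces on $X$. Operator inequalities are meant as forms on $\HH^1$, and $A[u]$ is the form of $A$ at $u$. Apart from Hardy's inequality we need three textbook facts \cite[Theorems X.16, XIII.17, XIII.65]{RS}.
\begin{itemize}
\item (Kato) $H(Z)$ is self-adjoint on $\HH^2$, the space $C_0^\infty(X)$ is a core for it, and $\Phi\le\frac12H_0+C$.
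\item (HVZ) $E_{thr}=\min_a\inf\sigma(H_a)\le0$.
\item (Rellich) For $\kappa>0$, a set on which $\|u\|_{\HH^1}+\||x|^\kappa u\|$ is bounded is relatively compact in $L^2$.
\end{itemize}

Let $\BB$ be the set of all normalized eigenfunctions $\psi$ of the operators $H(Z)$, $Z\in\ZZ$, with eigenvalue $E\le E_{thr}(Z)$. We usually suppress $Z$. The positive constants $C,c$ may change from line to line. They never depend on $Z$, on $\psi\in\BB$, or on the level $M$ at which we truncate our weights.

The first formula below is the standard identity behind Agmon's method \cite{Agmon}.

\begin{lemma}\label{l1}
Assume R1. If $\psi\in\BB$ and $g$ is real, bounded and Lipschitz, then
\begin{gather}
(H-E)[g\psi]=\int|\nabla g|^2|\psi|^2,\label{id}\\
\|\nabla(g\psi)\|^2+\int\Phi g^2|\psi|^2\le C\int\bigl(g^2+|\nabla g|^2\bigr)|\psi|^2.\label{form}
\end{gather}
\end{lemma}
\begin{proof}
Test the equation $(H-E)\psi=0$ with $g^2\psi\in\HH^1$ and use
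\[
\operatorname{Re}\,\nabla(g^2\bar\psi)\cdot\nabla\psi=|\nabla(g\psi)|^2-|\nabla g|^2|\psi|^2 .
\]
This gives \eqref{id}. Since $E\le0$, Kato's bound gives $H-E\ge\frac12H_0-C$ and $\Phi\le\frac12H_0+C$. Hence \eqref{id} implies \eqref{form}.
\end{proof}

\begin{theorem}\label{t1}
Assume R1--R4, and suppose that for some $\kappa>0$
\begin{equation}\label{mom}
\sup_{\psi\in\BB}\bigl\||x|^\kappa\psi\bigr\|<\infty .
\end{equation}
Then:
\begin{itemize}
\item[(a)] the sequence $\psi_n$ does not spread;
\item[(b)] $E_{thr}(Z_{cr})$ is an eigenvalue of $H(Z_{cr})$;
\item[(c)] for each $Z\in\ZZ$ the eigenvalues of $H(Z)$ in $(-\infty,E_{thr}(Z)]$ have finite total multiplicity.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (a) follows from $\|\chi_{\{|x|>R\}}\psi_n\|\le CR^{-\kappa}$. By \eqref{form} with $g=1$ and Rellich's criterion, $\BB$ is relatively compact in $L^2$. It therefore contains no infinite orthonormal set, which proves (c). Along a subsequence, $\psi_n$ converges in norm to a unit vector $\psi_{cr}$. For $f\in C_0^\infty(X)$, R2 and R4 give
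\[
\bigl([H(Z_{cr})-E_{thr}(Z_{cr})]f,\psi_{cr}\bigr)=\lim_n\bigl([H(Z_n)-E_n]f,\psi_n\bigr)=0 .
\]
These $f$ form a core, so (b) follows.
\end{proof}

\section{Cluster Distances and Hardy Inequalities}\label{s3}

With $\mu_{ik}=m_im_k/(m_i+m_k)$ we have
\begin{equation}\label{norm}
2\mu_{ik}|x_i-x_k|^2\le|x|^2\le C\max_{j<l}|x_j-x_l|^2 .
\end{equation}
Hardy's inequality states that $-\Delta\ge(d-2)^2/(4|y|^2)$ on $\R^d$ for $d\ge3$. Applied on $X$, and in the variable $x_i-x_k$, it gives
\begin{equation}\label{hardy}
H_0\ge\frac1{4|x|^2},\qquad H_0\ge\frac1{8\mu_{ik}|x_i-x_k|^2}.
\end{equation}
The distance between the two clusters of the partition $a$ is the Lipschitz function
\[
d_a(x)=\min\bigl\{|x_i-x_k|:\ i\in\CC_1^a,\ k\in\CC_2^a\bigr\}.
\]
The only geometry we need is the classical observation that underlies the Ruelle--Simon partition of unity \cite[Chapter 3]{CFKS}.

\begin{lemma}\label{l2}
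For $x\in X$ and $i\ne k$ there is a partition $a$ that separates $i$ from $k$ and satisfies $|x_i-x_k|\le N d_a(x)$.
\end{lemma}
\begin{proof}
We may assume $x_i\ne x_k$. Project all particles orthogonally onto the line through $x_i$ and $x_k$. Between these two points there is a gap of length at least $|x_i-x_k|/N$ that contains no projection. The particles on its two sides form the clusters.
\end{proof}

\section{Borromean Systems}\label{s4}

Write $(V_{ik})_-=\max(-V_{ik},0)$ and $U=\sum_{i<k}(V_{ik})_-$. For a set $\CC$ of particles, let $U_\CC$ be the same sum over the pairs in $\CC$. Let $h_\CC$ be the internal Hamiltonian of $\CC$, which is zero for a single particle. The \emph{strictly Borromean} condition of \cite{G06} provides an $\varepsilon_0>0$ such that
\begin{equation}\label{sb}
H_0+\sum_{i<k,\ i,k\ne s}\bigl(V_{ik}-\varepsilon_0(V_{ik})_-\bigr)\ge0\qquad(s=1,\dots,N;\ Z\in\ZZ).
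\end{equation}
Under R1 this is equivalent to
\begin{equation}\label{cl}
h_\CC\ge\varepsilon_0U_\CC\qquad\text{for every proper subset $\CC$ and all $Z\in\ZZ$}.
\end{equation}
Indeed, \eqref{cl} for $\CC=\{i:i\ne s\}$ gives \eqref{sb}. Conversely, take $s\notin\CC$ and a vector $b\in X$ whose components agree on $\CC$ and are otherwise distinct. Apply \eqref{sb} to $u(\cdot-tb)$ with $u\in C_0^\infty(X)$, and let $t\to\infty$. Only the potentials within $\CC$ survive. What remains is $h_\CC-\varepsilon_0U_\CC$ plus a free Laplacian in the other variables. The spectrum of that Laplacian starts at zero, so \eqref{cl} follows.

From \eqref{cl} we obtain
\begin{equation}\label{Ha}
H_a\ge\varepsilon_0\bigl(U_{\CC^a_1}+U_{\CC_2^a}\bigr)\ge0 ,
\end{equation}
and so $E_{thr}(Z)=0$. The next theorem contains \cite[Theorem 3]{G06}.

\begin{theorem}\label{t2}
Assume R1--R4 and \eqref{sb}. Suppose that there are $\delta>0$ and $R_0\ge0$ such that, for all pairs and all $Z\in\ZZ$,
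\begin{equation}\label{tail}
2\mu_{ik}V_{ik}\ge\frac{3+\delta}{4|x_i-x_k|^2}\qquad\text{when }|x_i-x_k|\ge R_0 .
\end{equation}
Then \eqref{mom} holds for some $\kappa>0$. Consequently (a), (b) and (c) of Theorem~\ref{t1} hold, with $E_{thr}=0$.
\end{theorem}

\begin{proof}
We may assume $\delta\le1$. Put $\rho=\min_{i<k}|x_i-x_k|$, so that $\rho\le C|x|$. A convex combination of the inequalities \eqref{hardy} gives
\[
H_0\ge\frac{1-\delta}{4|x|^2}+\frac c{\rho^2}.
\]
By \eqref{norm} there is an $R_1$ such that for $|x|\ge R_1$ some pair is at distance at least $R_0$. By \eqref{tail} and \eqref{norm}, that pair contributes at least $(3+\delta)/(4|x|^2)$ to $V$. As $E\le0$, we get
\begin{equation}\label{low1}
H-E\ge\frac1{|x|^2}+\frac c{\rho^2}-U-\frac{\chi_{\{|x|<R_1\}}}{|x|^2}.
\end{equation}

For $0<\kappa\le1$ take the weight
\[
g=\min\bigl\{|x|(1+\rho)^\kappa,\,M\bigr\}.
\]
It satisfies $|\nabla g|\le g\,(|x|^{-1}+C\kappa\rho^{-1})$, and hence $|\nabla g|^2\le g^2(|x|^{-2}+C\kappa\rho^{-2})$ with $C$ independent of $\kappa$. Fix $\kappa$ so that $C\kappa\le c/2$, and insert \eqref{low1} into \eqref{id}. The terms $\int g^2|x|^{-2}|\psi|^2$ cancel, leaving
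\[
\frac c2\int\frac{g^2}{\rho^2}|\psi|^2\le\int\Bigl(U+\frac{\chi_{\{|x|<R_1\}}}{|x|^2}\Bigr)g^2|\psi|^2\le C\int\bigl(U|x|^2+1\bigr)|\psi|^2 .
\]
In the last step we used that $\rho$ is bounded where $U>0$ and where $|x|<R_1$. The right side is at most $C$ by Lemma~\ref{l3} below. As $M\to\infty$, the factor $g^2/\rho^2$ increases to a function that is at least $|x|^2\rho^{2\kappa-2}\ge c|x|^{2\kappa}$. Monotone convergence gives \eqref{mom}.
\end{proof}

\begin{lemma}\label{l3}
Under the hypotheses of Theorem~\ref{t2}, $\int U|x|^2|\psi|^2\le C$ for all $\psi\in\BB$.
\end{lemma}
\begin{proof}
Fix a partition $a$ and take $g=\min\{(d_a-R_0)_+,M\}$. Where $g>0$, all potentials between the two clusters are non-negative, so that $U=U_{\CC_1^a}+U_{\CC_2^a}$ there. By \eqref{Ha} and \eqref{id},
\[
\varepsilon_0\int Ug^2|\psi|^2\le H_a[g\psi]\le(H-E)[g\psi]=\int|\nabla g|^2|\psi|^2\le C .
\]
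Let $M\to\infty$. Since $\int U|\psi|^2\le C$ by \eqref{form}, we obtain $\int Ud_a^2|\psi|^2\le C$. Finally, $|x|\le C\max_ad_a$ by \eqref{norm} and Lemma~\ref{l2}.
\end{proof}

\begin{remark}
The theorem remains true for bosons and fermions. The estimates hold for eigenfunctions of any symmetry, and a norm limit keeps the symmetry. It even suffices to assume \eqref{cl} on functions with the prescribed statistics, because $d_a$ is invariant under permutations within the clusters.
\end{remark}

\section{Decay into Two Clusters}\label{s5}

Now let the partition $a=1$ determine the threshold. Let $r\in\R^3$ join the centers of mass of its two clusters, let $\mu$ be their reduced mass, and let $\xi\in\R^{3N-6}$ collect their internal coordinates. Then
\[
H=H_{thr}+\frac{p_r^2}{2\mu}+W,
\]
where $H_{thr}$ acts on $\xi$ and $W$ is the interaction between the clusters. We add one requirement.
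\begin{itemize}
\item[R5$'$] There is a $\gamma>0$ such that, for all $Z\in\ZZ$, $H_{thr}\ge E_{thr}$ and $H_a\ge E_{thr}+\gamma$ for $a\ge2$.
\end{itemize}
This is part of the requirement R5 of \cite{G06}. That paper also assumes that $H_{thr}$ has a simple ground state with a uniform spectral gap and a uniform pointwise exponential bound (R5 and R6 there). We use none of these, so the next theorem contains \cite[Theorem 4]{G06}.

\begin{theorem}\label{t3}
Assume R1--R4 and R5$'$. Suppose that there are $\delta,C_0,C_1,p>0$ such that, for all $Z\in\ZZ$,
\begin{equation}\label{W}
2\mu W\ge\frac{3+\delta}{4|r|^2}\qquad\text{outside }\ \Omega=\{|r|<C_0+C_1|\xi|^p\}.
\end{equation}
Put $\nu=\sqrt{1+\delta/4}$. Then \eqref{mom} holds for every $\kappa\in(0,\nu-1)$. Consequently (a), (b) and (c) of Theorem~\ref{t1} hold.
\end{theorem}

\begin{proof}
We have $H_{thr}\ge E$, $p_r^2\ge1/(4|r|^2)$ and $W\ge-\Phi$. Together with \eqref{W} this gives
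\begin{equation}\label{low2}
2\mu(H-E)\ge\frac{\nu^2}{|r|^2}-\chi_\Omega\Bigl(\frac{\nu^2}{|r|^2}+2\mu\Phi\Bigr).
\end{equation}
Take the weight
\[
g=\bigl(\min\{|r|,M\}\bigr)^{1+\kappa},
\]
for which $2\mu|\nabla g|^2\le(1+\kappa)^2g^2/|r|^2$. Inserting \eqref{low2} into \eqref{id}, we find
\[
\bigl(\nu^2-(1+\kappa)^2\bigr)\int\frac{g^2}{|r|^2}|\psi|^2\le\int_\Omega\bigl(\nu^2|r|^{2\kappa}+2\mu\Phi|r|^{2+2\kappa}\bigr)|\psi|^2 .
\]
On $\Omega$ the powers of $|r|$ are bounded by a polynomial in $|\xi|$, so the right side is at most $C$ by Lemma~\ref{l4} below. Letting $M\to\infty$ gives $\||r|^\kappa\psi\|\le C$. The same lemma bounds $\||\xi|^\kappa\psi\|$, and \eqref{mom} follows from $|x|\le C(|r|+|\xi|)$.
\end{proof}

\begin{lemma}\label{l4}
Assume R1 and R5$'$. There is a $\beta>0$ such that $\int(1+\Phi)e^{\beta|\xi|}|\psi|^2\le C$ for all $\psi\in\BB$.
\end{lemma}
\begin{proof}
For $N=2$ there is no $\xi$, and the claim is \eqref{form} with $g=1$. Let $N\ge3$, and choose $R$ so that $N^2F(y)\le\gamma/2$ for $|y|\ge R$. For $a\ge2$ and $\alpha>0$ take
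\[
g=\exp\bigl(\alpha\min\{(d_a-R)_+,M\}\bigr)-1 .
\]
Where $g>0$ we have $|H-H_a|\le\gamma/2$. Moreover $|\nabla g|\le C\alpha(g+1)$. Hence R5$'$ and \eqref{id} give
\[
\frac\gamma2\|g\psi\|^2\le(H-E)[g\psi]\le C\alpha^2\bigl(\|g\psi\|^2+1\bigr),
\]
with $C$ independent of $\alpha$. Fix $\alpha$ so that $C\alpha^2\le\gamma/4$. Then $\|g\psi\|\le1$. Applying \eqref{form} to $g+1$ and letting $M\to\infty$, we obtain
\[
\int(1+\Phi)e^{2\alpha d_a}|\psi|^2\le C\qquad(a\ge2).
\]
Now $|\xi|$ is at most a constant times the largest distance between two particles in the same cluster of the partition $1$. A partition that separates two such particles has $a\ge2$. So Lemma~\ref{l2} gives $|\xi|\le C\max_{a\ge2}d_a$, and the claim follows.
\end{proof}

\begin{remark}
The range of $\kappa$ is optimal. Let $N=2$, with equality in \eqref{W} for large $|r|$. A radial zero-energy bound state is then a multiple of $|r|^{-1/2-\nu}$ at large distances, and $|r|^\kappa\psi\in L^2$ only for $\kappa<\nu-1$.
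\end{remark}

\begin{remark}
The clusters may contain fermions, a case that the positivity argument of \cite{G06} excludes. Our weights depend only on $d_a$ or on $|r|$, so R5$'$ is needed only on functions with the prescribed statistics within the clusters concerned.
\end{remark}

\section{Three Coulomb Charges}\label{s6}

Let the particles $1,2,3$ have fixed masses and charges $q_1,q_2,-1$, and put $Z=(q_1,q_2)$. The point $Z$ is \emph{stable} if $H(Z)$ has spectrum below $E_{thr}(Z)$. We recover \cite[Theorem 5(a)]{G06} and add a bound on the moments.

\begin{theorem}
Let $Z_{cr}$ be a boundary point of the stable set at which $q_1>0$, $q_2>1$ and $\mu_{23}q_2^2>\mu_{13}q_1^2$. Then the threshold is an eigenvalue of $H(Z_{cr})$. If stable points $Z_n$ in a sufficiently small neighborhood converge to $Z_{cr}$, their ground states satisfy $\sup_n\||x|^\kappa\psi_n\|<\infty$ for every $\kappa>0$.
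\end{theorem}
\begin{proof}
The partitions $(23)(1)$, $(13)(2)$ and $(12)(3)$ have lowest energies $-\mu_{23}q_2^2/2$, $-\mu_{13}q_1^2/2$ and $0$. So R5$'$ holds near $Z_{cr}$, with $(23)(1)$ as the partition $1$. The requirements R1--R3 are clear. Both $\inf\sigma(H(Z))$ and $E_{thr}(Z)$ are continuous, so the stable set is open and the two coincide at $Z_{cr}$. This gives R4.

Let $\xi=x_3-x_2$. The distances $|x_1-x_2|$ and $|x_1-x_3|$ differ from $|r|$ by at most $|\xi|$. For a small fixed $\theta>0$, for $|\xi|\le\theta|r|$ and for $Z$ near $Z_{cr}$, we therefore have
\[
W\ge\frac{q_1}{|r|}\Bigl(\frac{q_2}{1+\theta}-\frac1{1-\theta}\Bigr)\ge\frac c{|r|}.
\]
Thus \eqref{W} holds for every $\delta$, with $p=1$, $C_1=1/\theta$ and a suitable $C_0$. Theorem~\ref{t3} applies.
\end{proof}

\section{Conclusions}

Both absorption theorems of \cite{G06} follow from the identity \eqref{id}. The assumptions on the subsystems enter through the weights built from $d_a$. The repulsion enters through $\frac14+\frac34=1$: Hardy's constant and the tail together pay for the gradient of a linear weight, and the excess $\delta$ yields a positive moment. Like \cite{G06}, we have assumed that only one two-cluster partition attains the lowest threshold. Coinciding thresholds, such as those caused by exchanging identical particles between the clusters, are treated for Coulomb tails in \cite{G12,BFLS}.

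\appendix
\section{Removing the Strictness Assumption}

The appendix of \cite{G06} shows that \eqref{sb} is automatic for Borromean systems when the potentials converge pair by pair. We include the argument, which follows the induction used there.

\begin{theorem}
Assume R1 and \eqref{tail}, and let R2 hold for each $V_{ik}$ separately. Suppose that no $h_\CC(Z)$ with $2\le\#\CC<N$ and $Z\in\ZZ$ has an eigenvalue in $(-\infty,0]$. Then \eqref{cl} holds for some $\varepsilon_0>0$.
\end{theorem}
\begin{proof}
We use induction on $\#\CC$, the case of one particle being trivial. Let \eqref{cl} hold with $\varepsilon_0\le1$ for all proper subsets of $\CC$. By the HVZ theorem and the hypothesis, $h_\CC(Z)\ge0$.

Suppose that \eqref{cl} fails for $\CC$ with every constant. Then there are $\varepsilon_n\to0$ in $(0,\varepsilon_0/2]$ and $Z'_n\in\ZZ$ such that $\tilde h_n=h_\CC(Z_n')-\varepsilon_nU_\CC(Z_n')$ has negative spectrum. Passing to a subsequence, we may assume that $Z'_n$ is constant or is a subsequence of $Z_n$. Call its limit $Z_*$.

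The pair potentials of $\tilde h_n$ are bounded by $2F$ and obey \eqref{tail}. On proper subsets of $\CC$ they satisfy \eqref{cl} with the constant $\varepsilon_0/3$. Hence $\tilde h_n$ has threshold zero and a negative eigenvalue $\tilde E_n$. By $h_\CC\ge0$ and \eqref{form}, $\tilde E_n\ge-C\varepsilon_n\to0$. Theorem~\ref{t2}, applied to the particles in $\CC$ with the parameters $(Z'_n,\varepsilon_n)\to(Z_*,0)$, shows that zero is an eigenvalue of $h_\CC(Z_*)$. This contradicts the hypothesis.
\end{proof}

\end{document}
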